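\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\E{\mathbf{E}}
\DeclareMathOperator{\Rep}{rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm{Alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Representation growth and spectral gap in compact groups]{Representation growth and spectral gap\\ in compact groups}
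\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=13pt

\begin{abstract}
De la Harpe, Robertson and Valette showed that a spectral gap on $d$ generators leaves room for at most $\exp(O(dk^2))$ irreducible unitary representations of degree at most $k$, and Wigderson asked whether $k^2$ can be lowered. For finite groups, Jezernik recently lowered it to $k\log k$. We show that for compact groups it cannot be lowered at all, and that for connected semisimple groups this packing obstruction is the only one. If a compact connected semisimple group has $t_S$ simple factors of type $S$, then the least number of elements giving a fixed small spectral gap is $1+\sup_S(\log t_S)/\dim S$, up to constant factors. In particular, boundedly many elements give a uniform gap in $\SO(n)^t$ with $t=\exp(\Theta(n^2))$, and a single compact group with a spectral gap has $\exp(\Theta(k^2))$ irreducible representations of degree $k$ for every $k\geq2$. The proof stores a codeword of length about $n^2$ in an orthogonal $n\times n$ matrix, and recovers its bits by repeatedly halving a reflection, with a total loss independent of $n$.
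\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Expanding compact groups}

Let $G$ be a compact group. The \emph{spectral gap} of a tuple $\Sigma=(s_1,\dots,s_d)$ of elements of $G$ is
\[
 \inf_{\rho,\,w}\ \frac1{2d}\sum_{l=1}^d\|\rho(s_l)w-w\|^2 ,
\]
where $\rho$ runs over the nontrivial irreducible unitary representations of $G$ and $w$ over their unit vectors. This is the bottom of the spectrum of the normalized Laplacian of $\Sigma$ on the functions of mean zero in $L^2(G)$. For finite $G$ it is the spectral gap of the Cayley graph. We write $\mathcal K_{d,\epsilon}$ for the class of compact groups that have a $d$-tuple with spectral gap at least $\epsilon$, and we say that $G$ \emph{has a spectral gap} if it lies in $\mathcal K_{d,\epsilon}$ for some $d$ and some $\epsilon>0$.

The nonabelian finite simple groups all lie in one class $\mathcal K_{d,\epsilon}$ \cite{Kas07,KLN06,BGT11}. For connected groups, the subject goes back to the Ruziewicz problem on invariant means, see \cite{Lub94}. Drinfeld \cite{Dri84} proved that $\SO(3)$ has a spectral gap. By the work of Bourgain and Gamburd \cite{BG12} and of Benoist and de Saxc\'e \cite{BS16}, a compact simple Lie group has one with respect to any algebraic elements that generate a dense subgroup. The size of these gaps depends on the group.

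Generation is no obstruction here, since every metrizable compact connected group has a dense subgroup with two generators \cite{HM}. In this paper we determine which compact connected groups have a spectral gap, and how many elements it takes. The answer is governed by representation growth.

\subsection{Representation growth}

Write $\Rep_k(G)$ for the number of irreducible unitary representations of $G$ of degree at most $k$. The packing argument of de la Harpe, Robertson and Valette \cite[Prop.~IV]{HRV93}, see also \cite[Prop.~2.8]{Pis17}, gives\footnote{All implied constants are absolute, unless a subscript indicates otherwise.}
\begin{equation}\label{eq:hrv}
 \Rep_k(G)\leq\exp\left(O_\epsilon(dk^2)\right)\qquad\text{for all }G\in\mathcal K_{d,\epsilon}.
\end{equation}
The exponent $dk^2$ is the dimension of $\UU(k)^d$. Wigderson asked whether the true order of growth is $k$ rather than $k^2$, see \cite[Sec.~1]{Pis17} and \cite[Question~4.3]{Sab25}.

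There is evidence on both sides. Meshulam and Wigderson \cite{MW04} obtained a linear exponent for monomial groups, and examples of Lubotzky and \.Zuk \cite[Th.~5.13]{LZ03} show that one cannot do better than linear. Jezernik \cite{Jez26} recently proved that every \emph{finite} group in $\mathcal K_{d,\epsilon}$ satisfies
\begin{equation}\label{eq:jez}
 \Rep_k(G)\leq\exp\left((d-1)k\log k+O_\epsilon(dk)\right).
\end{equation}
In the other direction, Pisier \cite[Th.~2.11]{Pis17} constructed representations $\pi$ with $\exp(\Omega(dk^2))$ irreducible constituents of degree $k$ such that $\pi\otimes\bar\pi$ has a spectral gap. His hypothesis is exactly what the packing argument uses. It is much weaker than a spectral gap for the group, which concerns all tensor powers of $\pi\oplus\bar\pi$ at once. So there are two possible explanations for the difference between \eqref{eq:hrv} and \eqref{eq:jez}. It could come from the higher tensor powers, or it could come from finiteness. We show that it comes from finiteness.

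\subsection{Connected groups with a spectral gap}

Let $G$ be a compact connected group. We call it \emph{semisimple} if it has no nontrivial linear characters. The quotient $G/Z(G)$ is a direct product of compact simple Lie groups with trivial centre \cite[Th.~9.24]{HM}. Let $t_S$ be the number of factors of type $S$, and put
\[
 \omega(G)=\sup_{S\colon t_S\geq1}\frac{\log t_S}{\dim S}.
\]
We set $\omega(G)=\infty$ if $G$ is not semisimple or some $t_S$ is infinite, and $\omega(1)=0$.

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,\epsilon_0>0$ such that the following hold for every compact connected group $G$.
\begin{enumerate}
\item If $\omega(G)<\infty$, then $G\in\mathcal K_{d,\epsilon_0}$ for every $d\geq C_0(1+\omega(G))$.
\item If $G\in\mathcal K_{d,\epsilon}$ with $0<\epsilon\leq1$, then $\omega(G)\leq C_0\,d\log(2/\epsilon)$.
\end{enumerate}
\end{theorem}

Part (2) is the packing argument again, and the content is in part (1). For example, the number of elements needed for a gap $\epsilon_0$ in $\SO(n)^t$ or $\SU(n)^t$ is of order $1+(\log t)/n^2$, uniformly in $n\geq3$ and $t$. This determines the order of growth in Wigderson's question for compact groups, including the dependence on $d$.

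\begin{corollary}\label{cor:sharp}
For every large enough $d$, there is a compact connected group $G\in\mathcal K_{d,\epsilon_0}$ that has $\exp(\Omega(dk^2))$ irreducible representations of degree $k$ for every $k\geq2$. Consequently, for such $d$, all $0<\epsilon\leq\epsilon_0$ and all $k\geq2$,
\[
 \sup_{G\in\mathcal K_{d,\epsilon}}\log\Rep_k(G)=\Theta_\epsilon(dk^2).
\]
\end{corollary}

Sabatini \cite[Question~1.1]{Sab25} asked whether the known obstructions to expansion of finite groups are the only ones. For connected groups, Theorem~\ref{thm:main} gives a converse to \eqref{eq:hrv}.

\begin{corollary}\label{cor:iff}
A direct product $G$ of simply connected compact simple Lie groups has a spectral gap if and only if $\log\Rep_k(G)=O_G(k^2)$.
\end{corollary}

\subsection{Large and small representations}

The main case is $\SO(n)^t$ with $t=\exp(\Theta(n^2))$. Let $D$ be the diagonal copy of $\SO(n)$. We show that $D$ and two of its conjugates have no common almost invariant vector in any nontrivial irreducible representation (Theorem~\ref{thm:three}). Such a representation is described by $t$ Young diagrams, and the argument depends on their total number $k$ of boxes.

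If $k$ is small compared to $n$, we compare Casimir operators. A vector invariant under $D$ has to pair up the boxes, a vector invariant under a generic conjugate has to pair them up in a different basis, and these two demands are incompatible.

If $k$ is at least a constant times $n$, then the representation is already seen by $\SO(3)^t$, acting on three coordinates. We index the $t$ factors by the words of a linear code, and we get hold of $\SO(3)^t$ by reading the bits of these words. Each word has about $n^2$ bits, which we store as signs of the entries of an orthogonal matrix. The difficulty is that the entries have size $n^{-1/2}$, so a group word of bounded length barely depends on any one of them. We start instead from the reflection in a whole column, and halve its support repeatedly until only two entries remain. Halving a support of size $b$ loses only a factor $1-1/b$ (Lemma~\ref{lem:halving}), and the product of these factors is bounded away from $0$. This is the step that reaches the exponent $n^2$.

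\subsection{Related work and open questions}

Expansion in large powers of finite simple groups has been studied by Ershov and Jaikin-Zapirain \cite{EJ10}, Bartholdi and Kassabov \cite{BK25}, Jezernik \cite{Jez26}, and Lubotzky and Shomroni \cite{LS26}. The last paper proves an amplification theorem for direct powers, and Proposition~\ref{prop:amplify} plays a similar role here. The use of codes to control abelian subgroups comes from Alon, Lubotzky and Wigderson \cite{ALW01}. The passage from linear functions to all functions has a parallel in \cite{EJ10}, and our inductions with summable losses are modelled on the analysis of Kac's walk by Carlen, Carvalho and Loss \cite{CCL03}. From quantum computation we borrow one step of Grover's algorithm \cite{Gro96} and the monogamy of entanglement.

Theorem~\ref{thm:main} includes a uniform spectral gap for all compact simple Lie groups. Gaps for a single unitary group of growing dimension are an active topic in quantum information theory, where Kassabov's generators and Kac's walk have also been used, see for instance \cite{CHH24}. We claim no priority for that special case, and prove what we need of it in Section~\ref{sec:one}.

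Our examples are necessarily infinite, so they do not decide whether the logarithm in \eqref{eq:jez} is needed. Our method also does not give property (T), which was the setting of \cite{HRV93}.

\begin{question}
Is there a finitely generated group with property (T) that has $\exp(\Omega(k^2))$ irreducible unitary representations of degree $k$ for infinitely many $k$?
\end{question}

\subsection{Reader's guide}

Section~\ref{sec:systems} sets up a notion of gap for lists of subgroups. Section~\ref{sec:linear} shows that a power indexed by $\F_2^r$ is controlled by the functions of single linear forms. Section~\ref{sec:three} is the core of the paper, and reduces $\SO(n)^t$ to three copies of $\SO(n)$. Section~\ref{sec:one} deals with a single copy of each of a sequence of orthogonal groups. We prove Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:proofs}.

\section{Systems of subgroups}\label{sec:systems}

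All representations are unitary and continuous. For a closed subgroup $H\leq G$, we write $P_H$ for the orthogonal projection onto the $H$-invariant vectors. Once a vector $w$ is fixed, the \emph{displacement} of a subset $A\subseteq G$ is
\[
 \delta(A)=\sup_{a\in A}\|aw-w\| .
\]
We will constantly use that
\[
 \delta(AB)\leq\delta(A)+\delta(B)
 \qquad\text{and}\qquad
 \|w-P_Hw\|\leq\delta(H)\leq2\|w-P_Hw\| .
\]
A \emph{system} in $G$ is a list $(H_1,\dots,H_m)$ of closed subgroups. It has \emph{gap at least $\gamma$} if
\[
 \frac1m\sum_{a=1}^m\|w-P_{H_a}w\|^2\geq\gamma\,\|w-P_Gw\|^2
\]
for every vector $w$ of every representation. It is enough to check this on the nontrivial irreducible representations. Gaps of systems and of tuples clearly pass to quotients.

\begin{lemma}\label{lem:rules}
Let $G$ and $G_j$ be compact groups.
\begin{enumerate}
\item If $G=H_1\cdots H_m$, then $(H_1,\dots,H_m)$ has gap at least $1/(4m^2)$.
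\item If $(H_{j,a})_{a\leq m}$ has gap at least $\gamma$ in $G_j$ for every $j$, then $(\prod_jH_{j,a})_{a\leq m}$ has gap at least $\gamma$ in $\prod_jG_j$.
\item If $(H_1,\dots,H_m)$ has gap at least $\gamma$ in $G$ and every $H_a$ lies in $\mathcal K_{d,\epsilon}$, then $G\in\mathcal K_{md,\gamma\epsilon}$.
\item If $G$ has no nontrivial linear characters and $G/Z(G)\in\mathcal K_{d,\epsilon}$, then $G\in\mathcal K_{d,\epsilon/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\|w-P_Gw\|\leq\delta(G)\leq2\sum_a\|w-P_{H_a}w\|$.

(2) A nontrivial irreducible representation of the product has no invariant vectors for some factor $G_i$. Apply the hypothesis to $G_i$, and note that the projection for $\prod_jH_{j,a}$ is at most $P_{H_{i,a}}$.

(3) Concatenate the $m$ tuples.

(4) Lift the tuple arbitrarily, and let $w$ be a unit vector in a nontrivial irreducible representation $\rho$. Then $\rho\otimes\bar\rho$ factors through $G/Z(G)$, and the invariant part of $w\otimes\bar w$ has squared norm $1/\dim\rho\leq1/2$. So the Rayleigh quotient of $w\otimes\bar w$ is at least $\epsilon/2$. Every element moves $w\otimes\bar w$ at most twice as far as it moves $w$.
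\end{proof}

\section{Functions of linear forms}\label{sec:linear}

Let $T=\F_2^r$ with $r\geq1$, and let $T^*$ be its dual. We view a power $L^T$ as the group of functions $T\to L$, and $L$ as the subgroup of constants. For a subspace $W\leq T^*$, let $L_W$ be the group of functions that are constant on the cosets of $W^\perp$. In this section we show that the subgroups $L_W$ with $\dim W=1$ control all of $L^T$, with a constant independent of $r$ and $L$.

\subsection{Passing to hyperplanes}

\begin{lemma}\label{lem:hyperplane}
Let $L$ be a compact group without nontrivial linear characters. Then the system of all $L_W$ with $\dim W=1$ has gap $\Omega(1)$ in $L^T$.
\end{lemma}

\begin{proof}
Let $\dim W=j\geq2$. We claim that in every nontrivial irreducible representation $\rho$ of $L_W$,
\begin{equation}\label{eq:dimers}
 \Bigl\|\sum_{W'}P_{L_{W'}}\Bigr\|\leq\frac52 ,
\end{equation}
where $W'$ runs over the $2^j-1$ hyperplanes of $W$.

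Identify $L_W$ with $L^{\F_2^j}$. Write $\rho=\bigotimes_x\rho_x$, and let $m$ be the number of $x$ with $\rho_x$ nontrivial. The hyperplanes correspond to the nonzero $a\in\F_2^j$, and $L_{W'}$ consists of the functions with period $a$. By Schur's lemma, it has invariant vectors only if $\rho_{x+a}\cong\bar\rho_x$ for all $x$, and then they are the multiples of one unit vector $\psi_a$. This vector is a tensor product over the pairs $\{x,x+a\}$ of the normalized identity tensors in $\rho_x\otimes\bar\rho_x$. There are at most $m-1$ such $a$, since translation by $a$ preserves the support of $\rho$.

If there is at most one, then \eqref{eq:dimers} is clear. If $a\neq a'$ are two of them, then the support is a union of $m/4$ cosets of $\langle a,a'\rangle$. The coset of $x$ contributes a factor $1/\dim\rho_x\leq1/2$ to $|\langle\psi_a,\psi_{a'}\rangle|$. So the Gram matrix of the $\psi_a$ has norm at most $1+(m-2)2^{-m/4}$, which is at most $5/2$ when $4$ divides $m$. This proves \eqref{eq:dimers}.

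Now fix a vector $w$, and let $e_j$ be the average of $\|w-P_{L_W}w\|^2$ over the subspaces of dimension $j$. By \eqref{eq:dimers},
\[
 e_{j-1}\geq\Bigl(1-\frac{5/2}{2^j-1}\Bigr)e_j .
\]
The product of these factors over $j\geq2$ is positive, so $e_1=\Omega(e_r)$.
\end{proof}

\subsection{Passing to a code}

For $h\in L$ and $f\in T^*$, let $h[f]\in L^T$ be the function equal to $h$ where $f=1$ and to $1$ where $f=0$. Call a probability measure $\nu$ on $T^*$ \emph{separating} if $\nu\{f\mid f(i)=1\}\geq1/8$ for every nonzero $i\in T$.

\begin{lemma}\label{lem:code}
Let $L=\SO(n)$ with $n\geq3$, and let $\nu$ be separating. For every vector $w$ in a representation of $L^T$,
\[
 \delta(L^T)^2=O\Bigl(\delta(L)^2+\sup_\sigma\E_{f\sim\nu}\|\sigma[f]w-w\|^2\Bigr),
\]
where $\sigma$ runs over the involutions of $L$.
\end{lemma}

\begin{proof}
For an involution $\sigma$, the map $f\mapsto\sigma[f]$ is a homomorphism. So $w=\sum_{i\in T}w_i$ with $\sigma[f]w_i=(-1)^{f(i)}w_i$, and for every $f'\in T^*$,
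\[
 \E_{f\sim\nu}\|\sigma[f]w-w\|^2\geq\tfrac12\|w-w_0\|^2\geq\tfrac18\|\sigma[f']w-w\|^2 .
\]
Every $h\in L$ is a product of at most four involutions of $L$. Indeed, a rotation of an even number of orthogonal planes is a product of two, and so is a rotation of one plane, by using a third dimension. Every element of $L_{\langle f'\rangle}$ is a constant times some $h[f']$. This bounds $\delta(L_{\langle f'\rangle})$ for every $f'$, and Lemma~\ref{lem:hyperplane} finishes the proof.
\end{proof}

As a first consequence, raising the number of factors to the power $d$ multiplies the number of generators by $O(d)$.

\begin{proposition}\label{prop:amplify}
Let $L=\SO(n)$ with $n\geq3$, and let $r\geq2$ and $d\geq1$. Then $L^{2^{dr}}$ has a system of $5d$ homomorphic images of $L^{2^r}$ with gap $\Omega(1)$.
\end{proposition}

\begin{proof}
Put $T=\F_2^{dr}$ and $m=5d$, and choose linear maps $\pi_1,\dots,\pi_m\colon T\to\F_2^r$ independently and uniformly. A given nonzero $i\in T$ is killed by more than $3m/4$ of them with probability at most $2^m2^{-3rm/4}\leq2^{-rm/4}<1/|T|$. So we can choose the maps in such a way that this happens for no $i$.

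Let $H_a\leq L^T$ consist of the functions that factor through $\pi_a$. Let $\nu$ be the law of $f'\circ\pi_a$, where $a$ and the linear form $f'$ on $\F_2^r$ are uniform. Then $\nu$ is separating. Each $H_a$ contains the constants and all the elements $\sigma[f'\circ\pi_a]$, so Lemma~\ref{lem:code} gives $\delta(L^T)^2=O(\E_a\delta(H_a)^2)$.
\end{proof}

\section{Three copies of an orthogonal group}\label{sec:three}

Throughout this section, $n$ is larger than a suitable absolute constant, and
\[
 r(n)=\lfloor n^2/1000\rfloor .
\]
We write $r=r(n)$, and put $G=\SO(n)^I$ for an index set $I$ of size $2^r$. We write $D\leq G$ for the constants, and $L=\SO(3)\leq\SO(n)$ for the group acting on the first three coordinates.

\begin{theorem}\label{thm:three}
There are $g,g'\in G$ such that the system $(D,\,gDg^{-1},\,g'Dg'^{-1})$ has gap $\Omega(1)$ in $G$.
\end{theorem}

We first construct $g$, and show that $D$ and $gDg^{-1}$ control $L^I$. We then show that $L^I$ sees all large representations. Finally we treat the small ones using $g'$.

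\subsection{Storing a codeword in a matrix}

Let $b$ be the largest power of $2$ with $2b\leq n$. Identify the first $b$ coordinates of $\R^{n-1}$ with a vector space $X$ over $\F_2$, and let $Y$ be a set of $b/2$ further coordinates. Put $T=\F_2^{r+1}$, and note that $r+1\leq b^2/32$.

\begin{lemma}\label{lem:store}
There are linear forms $c_{xy}\in T^*$ and signs $a_{xy}\in\{\pm1\}$, for $x\in X$ and $y\in Y$, and a subset $I\subseteq T$ of size $2^r$, with the following properties.
\begin{enumerate}
\item The law $\nu$ of $c_{xy}+c_{x'y}$, for a uniform $y\in Y$ and a uniform pair $x\neq x'$ in $X$, is separating.
\item For every $i\in I$, the matrix $M_i=\bigl(a_{xy}(-1)^{c_{xy}(i)}\bigr)_{x,y}$ has operator norm at most $2\sqrt b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the forms independently and uniformly. For a nonzero $i$, the $b^2/2$ bits $c_{xy}(i)$ are independent and uniform. The quantity $\nu\{f\mid f(i)=1\}$ has mean $1/2$, and changing one bit changes it by at most $4/b^2$. By McDiarmid's inequality, it is less than $1/8$ with probability at most $\exp(-9b^2/256)<1/|T|$. So we can fix forms satisfying (1).

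Now choose the signs independently and uniformly. Each $M_i$ is a uniform sign matrix of size $b\times b/2$, so its norm is $(1+2^{-1/2}+o(1))\sqrt b$ with probability tending to $1$ \cite{YBK88}. Hence for some choice of signs, (2) holds for at least half of the $i\in T$.
\end{proof}

We take this set $I$ as our index set. We embed $\OO(n-1)$ in $\SO(n)$ by $h\mapsto h\oplus\det h$, so that reflections become available. For $i\in I$, the matrix $A_i=M_i/(2\sqrt b)$ is a contraction $\R^Y\to\R^X$. So
\[
 \xi\longmapsto A_i\xi\oplus(1-A_i^{\mathsf T}A_i)^{1/2}\xi
\]
is an isometry $\R^Y\to\R^X\oplus\R^Y$. Extend it to $g_i\in\OO(n-1)$, and put $g=(g_i)_{i\in I}$. For $y\in Y$ we have
\begin{equation}\label{eq:column}
 g_ie_y=\tfrac12v_i+\tfrac{\sqrt3}2z_i ,
\end{equation}
where $v_i=b^{-1/2}M_ie_y\in\R^X$ and $z_i\in\R^Y$ are unit vectors.

\subsection{Reading the codeword}

\begin{proposition}\label{prop:read}
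Let $w$ be a $D$-invariant unit vector in a representation of $G$. Then $\delta(L^I)=O(\delta(gDg^{-1}))$.
\end{proposition}

Fix such a vector $w$, put $\delta_0=\delta(gDg^{-1})$, and fix a column $y\in Y$ for the moment. For an affine subspace $B\subseteq X$, let $v_{i,B}$ be the restriction of $v_i$ to $B$, rescaled to a unit vector. Let $r_B\in\OO(n-1)^I$ be the element whose $i$th entry is the reflection that negates $v_{i,B}$.

We first reach $r_X$. Let $u\in\OO(n-1)^I$ have as its $i$th entry the reflection that negates $g_ie_y$. Then $u\in gDg^{-1}$. Let $R\in D$ be $-1$ on $\R^X$ and $1$ on its complement. By \eqref{eq:column} we have $\langle Rg_ie_y,g_ie_y\rangle=1/2$, and hence $u_iR\,g_ie_y=Rg_ie_y-g_ie_y=-v_i$. So $r_X=(uR)u(uR)^{-1}$, and
\begin{equation}\label{eq:grover}
 \|r_Xw-w\|\leq3\delta_0 .
\end{equation}

Let $E_B\leq D$ be the group of diagonal matrices in $\OO(n-1)$ whose entries are $(-1)^{\ell(x)}$ on $B$, for an affine function $\ell\colon B\to\F_2$, and $1$ elsewhere. The quantity that survives halving is
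\[
 \phi(B)=\|r_Bw-P_{E_B}r_Bw\|^2 .
\]

\begin{lemma}\label{lem:halving}
Let $B\subseteq X$ be an affine subspace with $|B|\geq4$, and let $B=B_0\sqcup B_1$ be a uniformly random splitting into two parallel affine hyperplanes. Then
\[
 \phi(B)=\frac12\Bigl(1-\frac1{|B|}\Bigr)\E\|r_{B_0}w-r_{B_1}w\|^2\geq\Bigl(1-\frac1{|B|}\Bigr)\E\,\phi(B_0).
\]
\end{lemma}

\begin{proof}
Since $w$ is $D$-invariant and $r_B$ is an involution,
\[
 \phi(B)=1-\E_{h\in E_B}\langle hr_Bw,r_Bw\rangle=\E_{h\in E_B}\bigl(1-\langle r_B\,hr_Bh^{-1}w,w\rangle\bigr).
\]
If $h$ comes from a constant function $\ell$, then $hr_Bh^{-1}=r_B$, and the term vanishes. A proportion $1-1/|B|$ of the affine functions are not constant. Let $B_0$ and $B_1$ be the level sets of such a function. For every $i\in I$,
\[
 v_{i,B}=\frac{v_{i,B_0}+v_{i,B_1}}{\sqrt2}
 \qquad\text{and}\qquad
 hv_{i,B}=\frac{v_{i,B_0}-v_{i,B_1}}{\sqrt2}.
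\]
These two vectors are orthogonal, so the product of their reflections is $-1$ on the plane that they span. Thus $r_B\,hr_Bh^{-1}=r_{B_0}r_{B_1}$, and the term equals $\frac12\|r_{B_0}w-r_{B_1}w\|^2$. This proves the equality.

For the inequality, write $P_0$ and $P_1$ for the commuting projections $P_{E_{B_0}}$ and $P_{E_{B_1}}$, and put $z=r_{B_0}w-r_{B_1}w$. The element $r_{B_0}$ commutes with $E_{B_1}$, so $P_1$ fixes $r_{B_0}w$. Likewise $P_0$ fixes $r_{B_1}w$. Hence
\[
 (1-P_0)z=(1-P_0)r_{B_0}w
 \qquad\text{and}\qquad
 P_0(1-P_1)z=-(1-P_1)r_{B_1}w .
\]
The projections $1-P_0$ and $P_0(1-P_1)$ have orthogonal ranges, so $\|z\|^2\geq\phi(B_0)+\phi(B_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:read}]
By \eqref{eq:grover}, we have $\phi(X)\leq9\delta_0^2$. Apply Lemma~\ref{lem:halving} repeatedly, until the subspace has four points. Since $\prod_{j\geq3}(1-2^{-j})\geq3/4$, a uniformly random affine plane $B$ has $\E\phi(B)\leq12\delta_0^2$. The equality in the lemma then gives
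\begin{equation}\label{eq:lines}
 \E\|r_{B_0}r_{B_1}w-w\|^2\leq32\delta_0^2
\end{equation}
for a uniformly random pair of distinct parallel lines $B_0,B_1\subseteq X$.

For a pair of coordinates $\{x,x'\}$, let $s_{\{x,x'\}}$ be the diagonal matrix that negates exactly these two. If $B_0=\{x,x'\}$, then the $i$th entry of $r_{B_0}$ swaps $e_x$ and $e_{x'}$ and multiplies both by $-a_{xy}a_{x'y}(-1)^{f(i)}$, where $f=c_{xy}+c_{x'y}$. So $r_{B_0}$ is $s_{B_0}[f]$ times a constant supported on $B_0$. Here we restrict functions on $T$ to $I$. The same holds for $B_1$, with another form $f'$. Therefore $r_{B_0}r_{B_1}w=qw$ with $q=s_{B_0}[f]\,s_{B_1}[f']$.

Let $h\in D$ transpose $x'$ with a coordinate $x''$ outside $B_0\cup B_1$. Then $hqh^{-1}q=s_{\{x',x''\}}[f]$. Every involution $\sigma\in L$ is conjugate to $s_{\{x',x''\}}$ in $\SO(n)$, so
\[
 \|\sigma[f]w-w\|\leq2\|qw-w\| .
\]
Now average \eqref{eq:lines} over the columns $y$. The form $f$ has the law $\nu$ of Lemma~\ref{lem:store}, and we obtain $\E_{f\sim\nu}\|\sigma[f]w-w\|^2\leq128\delta_0^2$. We conclude by applying Lemma~\ref{lem:code} to $L^T$, acting through the restriction map $L^T\to L^I$.
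\end{proof}

\subsection{Tensors}

We recall some facts on the representations of $\SO(n)$, see \cite{GW09}. Put $V=\C^n$. For $x<y$, let $J_{xy}$ be the self-adjoint generator of the rotations of the plane $\langle e_x,e_y\rangle$, normalized to have eigenvalues $0,\pm1$ on $V$. Let $\lambda$ be the highest weight of an irreducible representation, and put $|\lambda|=\sum_j|\lambda_j|$. The Casimir operator $\sum_{x<y}J_{xy}^2$ acts as the scalar
\begin{equation}\label{eq:casimir}
 \kappa(\lambda)=\sum_{j\leq n/2}\lambda_j(\lambda_j+n-2j)\geq\sum_{j\leq n/2}|\lambda_j|(n+1-2j)\geq\frac n2\,|\lambda| .
\end{equation}
The last step is Chebyshev's sum inequality. If $|\lambda|<n/2$, then the representation occurs in the traceless tensors in $V^{\otimes|\lambda|}$.

An irreducible representation of $G$ is a tensor product $\rho=\bigotimes_{i\in I}\rho_i$, with highest weights $\lambda^{(i)}$, and its \emph{size} is $\sum_i|\lambda^{(i)}|$. If the size $k$ is less than $n/2$, we realize $\rho$ inside $V^{\otimes k}$. We call the $k$ tensor factors \emph{boxes}. Each box $a$ belongs to an index $i(a)\in I$, and $h\in G$ acts on it by $h_{i(a)}$.

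Let $\Phi_{ab}$ be the projection onto the vector $n^{-1/2}\sum_xe_x\otimes e_x$ in two boxes $a\neq b$. By tracelessness, $\Phi_{ab}$ vanishes on $\rho$ if $i(a)=i(b)$. For $h,h'\in G$, write $\Phi^h_{ab}=h\Phi_{ab}h^{-1}$. Direct computation gives
\begin{equation}\label{eq:overlap}
 \|\Phi^h_{ab}\Phi^{h'}_{ab'}\|=\frac1n\quad\text{for }b\neq b',
 \qquad
 \|\Phi_{ab}\Phi^h_{ab}\|=\frac1n\bigl|\tr\bigl(h_{i(a)}h_{i(b)}^{-1}\bigr)\bigr| .
\end{equation}
We will combine this with the Gram matrix bound
\begin{equation}\label{eq:gram}
 \Bigl\|\sum_\alpha P_\alpha\Bigr\|\leq\max_\alpha\sum_\beta\|P_\alpha P_\beta\| ,
\end{equation}
which holds for any finite family of orthogonal projections.

\subsection{Large representations}

\begin{proposition}\label{prop:large}
Let $w$ be a $D$-invariant unit vector in an irreducible representation of $G$ of size at least $n/100$. Then $\|w-P_{L^I}w\|=\Omega(1)$.
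\end{proposition}

\begin{proof}
\emph{One large factor.} Suppose first that $|\lambda^{(i)}|\geq n/100$ for some $i$. Let $Q$ be the projection onto the orthogonal complement of the kernel of $J_{12}$ in $\rho_i$, and let $\tau$ be the normalized trace on $\rho_i$. We have $1-P_{L^I}\geq Q$. Since $w$ is $D$-invariant, Schur's lemma gives $\langle Qw,w\rangle=\tau(Q)$.

Put $\theta=\tau(J_{12}^2)=\kappa(\lambda^{(i)})/\binom n2$. Then $\theta=\Omega(1)$ by \eqref{eq:casimir}. A product of two positive operators has nonnegative trace, so
\[
 \binom{n-2}2\tau(J_{12}^2J_{34}^2)\leq\sum_{x<y}\tau(J_{12}^2J_{xy}^2)=\binom n2\theta^2 .
\]
Next we restrict to $\SO(4)$, whose irreducible representations are indexed by pairs of spins $(\alpha,\beta)$. In such a representation, the joint eigenvalues of $(J_{12},J_{34})$ are distributed as $(A+B,A-B)$. Here $A$ and $B$ are independent and uniform on $\{-\alpha,-\alpha+1,\dots,\alpha\}$ and $\{-\beta,-\beta+1,\dots,\beta\}$. If $\mu=\max\{\alpha,\beta\}\geq1$, then
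\[
 \E(A^2-B^2)^2\geq\Var(A^2)+\Var(B^2)=\Omega(\mu^4)
 \qquad\text{and}\qquad
 (A+B)^4\leq16\mu^4 .
\]
If $\mu\leq1/2$, then $(A+B)^4\leq(A+B)^2$. It follows that
\[
 \tau(J_{12}^4)=O\bigl(\tau(J_{12}^2J_{34}^2)+\tau(J_{12}^2)\bigr)=O(\theta^2+\theta).
\]
By the Cauchy--Schwarz inequality, $\tau(Q)\geq\theta^2/\tau(J_{12}^4)=\Omega(1)$.

\emph{Many small factors.} Otherwise, there is a subset $I'\subseteq I$ whose factors have total size $k$ with $1/100\leq k/n\leq1/50$. Realize these factors inside $V^{\otimes k}$, and leave the others as they are. Let $\Pi$ be the projection of $V$ onto the first three coordinates, and let $\Pi_a$ be its copy in the box $a$. The $\Pi_a$ commute, so we may treat them as random variables, with expectation $\E(\cdot)=\langle\cdot\,w,w\rangle$.

As $w$ is $D$-invariant, we can compute moments by averaging over $\SO(n)$. First, $\E\Pi_a=3/n$. The average of $\Pi\otimes\Pi$ is a scalar on each of the three irreducible constituents of $V\otimes V$. This scalar is $3/n$ on the trivial one. On the other two it is at most $9/\binom n2\leq20/n^2$, since $\Pi\otimes\Pi$ has trace $9$. So
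\[
 \E\,\Pi_a\Pi_b\leq\frac{20}{n^2}+\frac3n\langle\Phi_{ab}w,w\rangle\qquad\text{for }a\neq b .
\]
Let $N_i=\sum_{i(a)=i}\Pi_a$ and $N=\sum_iN_i$, and let $Z$ be the number of $i\in I'$ with $N_i=1$. Then $N\geq Z\geq N-\sum_iN_i(N_i-1)$. By tracelessness,
\[
 \E Z\geq\frac{3k}n-\frac{20k^2}{n^2}\geq\frac{2k}n .
\]
By \eqref{eq:overlap} and \eqref{eq:gram}, we have $\sum_{b\neq a}\Phi_{ab}\leq1+k/n$ for every $a$, and so
\[
 \E Z^2\leq\E N^2\leq\frac{3k}n+\frac{20k^2}{n^2}+\frac{3k}n\Bigl(1+\frac kn\Bigr)\leq\frac{7k}n .
\]
Hence $Z\geq1$ with probability at least $4k/(7n)=\Omega(1)$. On the eigenspace $N_i=1$, the $i$th copy of $L$ acts by a multiple of its standard representation. So the spectral subspace $Z\geq1$ is orthogonal to the $L^I$-invariant vectors.
\end{proof}

\subsection{Small representations}

\begin{proposition}\label{prop:small}
There is $g'\in G$ with the following property. Every $D$-invariant unit vector $w$ in a nontrivial irreducible representation of $G$ of size at most $n/100$ satisfies $\|w-P_{g'Dg'^{-1}}w\|^2\geq1/3$.
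\end{proposition}

\begin{proof}
We need $|\tr(g'_i\,{g'_j}^{-1})|\leq n/2$ for all $i\neq j$. The trace has mean zero on $\SO(n)$ and is $\sqrt n$-Lipschitz for the Hilbert--Schmidt metric. By concentration of measure \cite[Th.~5.17]{Mec19}, the set where $|\tr|>n/2$ has Haar measure at most $2\exp(-n(n-2)/96)<2^{-r}$. So we can choose the entries of $g'$ one after another.

Let $k\geq1$ be the size, and realize the representation $\rho$ inside $V^{\otimes k}$. Let $F_{ab}$ exchange the boxes $a$ and $b$. On $V\otimes V$ we have $\sum_{x<y}J_{xy}\otimes J_{xy}=F_{12}-n\Phi_{12}$. So the Casimir operator of $D$ is
\[
 \Delta=k(n-1)+\sum_{a\neq b}(F_{ab}-n\Phi_{ab}),
\]
where the sum is over ordered pairs. That of $g'Dg'^{-1}$ is $\Delta'=g'\Delta g'^{-1}$, and $0\leq\Delta'\leq k(n+k)$.

The terms $\Phi_{ab}$ and $\Phi^{g'}_{ab}$ with $i(a)=i(b)$ vanish on $\rho$. For each fixed $a$, the remaining terms satisfy
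\[
 \sum_{b\colon i(b)\neq i(a)}\bigl(\Phi_{ab}+\Phi_{ab}^{g'}\bigr)\leq1+\frac12+\frac{2k}n
\]
by \eqref{eq:overlap} and \eqref{eq:gram}. Since $\Delta w=0$, we get
\[
 \langle\Delta'w,w\rangle=\langle(\Delta+\Delta')w,w\rangle\geq2k(n-k)-nk\Bigl(\frac32+\frac{2k}n\Bigr)\geq0.46\,kn .
\]
On the other hand, $\Delta'$ kills the invariant vectors of $g'Dg'^{-1}$, so the left-hand side is at most $1.01\,kn\,\|w-P_{g'Dg'^{-1}}w\|^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $w$ lie in a nontrivial irreducible representation of $G$, and put $w'=P_Dw$. Take $H=gDg^{-1}$ if the size is at least $n/100$, and $H=g'Dg'^{-1}$ otherwise. Then $\|w'\|=O(\|w'-P_Hw'\|)$, by Propositions~\ref{prop:read} and~\ref{prop:large} in the first case and by Proposition~\ref{prop:small} in the second. Since $\|w'-P_Hw'\|\leq\|w-P_Hw\|+\|w-w'\|$, it follows that
\[
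 \|w\|=O\bigl(\|w-P_Dw\|+\|w-P_Hw\|\bigr). \qedhere
\]
\end{proof}

\section{One copy of each group}\label{sec:one}

Theorem~\ref{thm:three} leaves us with the diagonal groups, and we need to control them for infinitely many $n$ at the same time. We rely on three published results.

\begin{itemize}
\item[(D)] \emph{Drinfeld's theorem} \cite{Dri84}. The group $\SO(3)$ has a spectral gap.
\item[(K)] \emph{The gap of Kac's walk} \cite{Jan03,Mas03}. For a pair $e$ of coordinates, let $Q_e=1-P_{\SO(2)_e}$, where $\SO(2)_e$ rotates their plane. For $n\geq3$, the average of the $Q_e$ over all pairs is at least $\Omega(1/n)$ in every nontrivial irreducible representation of $\SO(n)$.
\item[(A)] \emph{Alternating quotients} \cite[Cor.~14]{BK25}. There are a prime $p$ and a finitely generated group with property (T) that maps onto $\Alt(p^{4j}-1)$ for every $j\geq1$.
\end{itemize}

\subsection{Rotating many planes at once}

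A matching $M$ of $\lfloor n/2\rfloor$ pairs of coordinates determines a maximal torus $T_M=\prod_{e\in M}\SO(2)_e$. Passing from single planes to matchings removes the factor $1/n$ in (K).

\begin{lemma}\label{lem:kac}
For $n\geq8$, the system of all the tori $T_M$ has gap $\Omega(1)$ in $\SO(n)$.
\end{lemma}

\begin{proof}
We work in a nontrivial irreducible representation. Put $S=\sum_eQ_e$, so that $S\geq\Omega(n)$ by (K). For a uniformly random $M$, put $N_M=\sum_{e\in M}Q_e$. A given pair lies in $M$ with probability $p_1=\Theta(1/n)$, and two given disjoint pairs lie in $M$ with probability $p_2=O(p_1^2)$. Thus
\[
 \E N_M=p_1S
 \qquad\text{and}\qquad
 \E N_M^2=p_1S+p_2\sum_{e\cap f=\emptyset}Q_eQ_f .
\]
Applying $-(Q_eQ_f+Q_fQ_e)\leq Q_e+Q_f$ to the pairs that share one coordinate, we see that the last sum is at most $S^2+2nS$. Since $S\geq\Omega(n)$, this gives $\E N_M^2\leq C(p_1S)^2$ for an absolute constant $C$.

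Given $w$, put $u=(p_1S)^{-1}w$. As $N_MP_{T_M}=0$, we have
\[
 \|w\|^2=\E\langle N_Mu,\,w-P_{T_M}w\rangle\leq\sqrt C\,\|w\|\,\bigl(\E\|w-P_{T_M}w\|^2\bigr)^{1/2}. \qedhere
\]
\end{proof}

\subsection{From permutations to rotations}

\begin{lemma}\label{lem:alt}
There is an absolute constant $m$ such that for every $n\geq8$, some $m$ conjugates of $\Alt(n)\leq\SO(n)$ form a system with gap $\Omega(1)$.
\end{lemma}

\begin{proof}
All involutions of $\SO(3)$ are conjugate, and every rotation is a product of two of them. So by (D), some fixed system of conjugates of a subgroup $C_2\leq\SO(3)$ has positive gap. By Lemma~\ref{lem:rules}(2), the corresponding conjugates of $C_2^q$ have the same gap in $\SO(3)^q$, for every $q$.

Take $q=\lfloor n/4\rfloor$, and choose $q$ disjoint blocks of four coordinates. Embed $\SO(3)^q$ in $\SO(n)$ by letting each factor act on the vectors with coordinate sum zero in one block. A double transposition of a block is an involution in its factor. So we can arrange that $C_2^q\leq\Alt(n)$.

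Fix a matching $M_0$. Since $3q\geq\lfloor n/2\rfloor$, the torus $T_{M_0}$ lies in a product of three conjugates of $\SO(3)^q$. We have thus found a bounded list of conjugates of $\Alt(n)$ such that $\delta(T_{M_0})=O(\delta_0)$ for every vector, where $\delta_0$ is their largest displacement. Add $\Alt(n)$ itself to the list. Every $T_M$ is conjugate to $T_{M_0}$ under $\Alt(n)$, so $\delta(T_M)=O(\delta_0)$ for all $M$. Now apply Lemma~\ref{lem:kac}.
\end{proof}

Let $\mathcal N$ be the set of numbers $p^{4j}-1$ in (A) that are large enough for Section~\ref{sec:three} to apply. Consecutive elements of $\mathcal N$ have bounded ratio.

\begin{proposition}\label{prop:one}
The group $\Lambda=\prod_{n\in\mathcal N}\SO(n)$ has a spectral gap.
\end{proposition}

\begin{proof}
The groups $\Alt(n)$ with $n\in\mathcal N$ are pairwise nonisomorphic nonabelian simple groups, so the group in (A) has dense image in their product. By property (T), this product has a spectral gap. By Lemmas~\ref{lem:alt} and~\ref{lem:rules}(2), some $m$ of its conjugates form a system with positive gap in $\Lambda$. Now use Lemma~\ref{lem:rules}(3).
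\end{proof}

\section{Compact connected groups}\label{sec:proofs}

We now assemble the pieces. We first treat a model family of products, then cover every simple group by boundedly many of its factors, and finally prove the converse.

\subsection{The model groups}

\begin{proposition}\label{prop:model}
For every integer $d\geq1$, the group
\[
 G_d=\SU(2)^{4^d}\times\prod_{n\in\mathcal N}\SO(n)^{2^{d\,r(n)}}
\]
has a tuple of length $O(d)$ with spectral gap $\Omega(1)$.
\end{proposition}

\begin{proof}
Put $\Lambda_1=\prod_{n\in\mathcal N}\SO(n)^{2^{r(n)}}$. By Theorem~\ref{thm:three} and Lemma~\ref{lem:rules}(2), it has a system of three copies of $\Lambda$ with positive gap. So $\Lambda_1$ has a spectral gap, by Proposition~\ref{prop:one} and Lemma~\ref{lem:rules}(3). So does $\SO(3)^4$ by (D), and hence so does the fixed group $\Lambda_2=\SO(3)^4\times\Lambda_1$.

Let $G_d'$ be the group $G_d$ with $\SU(2)$ replaced by $\SO(3)$. By Proposition~\ref{prop:amplify} and Lemma~\ref{lem:rules}(2), it has a system of $5d$ homomorphic images of $\Lambda_2$ with gap $\Omega(1)$. Lemma~\ref{lem:rules}(3) gives the claim for $G_d'$, and Lemma~\ref{lem:rules}(4) lifts it to $G_d$.
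\end{proof}

\subsection{The other simple types}

For each simple type, we fix one group $S$ of that type. For the classical types of large rank we take $\SO(N)$, $\SU(N)$ or the compact symplectic group $\Sp(N)$, and for the remaining finitely many types we take the simply connected form. In the first case put $K_S=\SO(n)$, where $n$ is the largest element of $\mathcal N$ with $n\leq N$. In the second case put $K_S=\SU(2)$.

\begin{lemma}\label{lem:types}
There is an absolute constant $m$ such that every $S$ is a product of $m$ homomorphic images of $K_S$.
\end{lemma}

\begin{proof}
A simply connected compact simple Lie group is a product of finitely many of its root subgroups $\SU(2)$, which settles the finitely many exceptions. For the rest, we use the Cartan decomposition $S=KAK$ of a compact symmetric pair, in which $A$ is a torus \cite{Hel78}.

For $S=\SO(N)$, take $K=\SO(\lceil N/2\rceil)\times\SO(\lfloor N/2\rfloor)$. When $N\geq8$, a maximal torus lies in a product of three conjugates of $\SO(\lceil N/2\rceil)$. So $\SO(N)$ is a product of seven such conjugates. Since $N/n$ is bounded, a bounded number of iterations reaches $\SO(n)$.

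For $S=\SU(N)$, take $K=\SO(N)$ and the diagonal torus $A$. It is the product of the tori of matrices $\diag(z_1,\bar z_1,z_2,\bar z_2,\dots)$ and $\diag(1,z_1,\bar z_1,\dots)$, and both are conjugate into $\SO(N)$.

For $S=\Sp(N)$, take $K=\UU(N)$, which contains a conjugate of $A$. An element of $\UU(N)$ is an element of $\SU(N)$ times
\[
 \diag(z^2,1,1,\dots)=\diag(z,\bar z,1,\dots)\diag(z,z,1,\dots).
\]
The first factor on the right lies in $\SU(N)$, and the second is conjugate to it under a fixed element of the Weyl group of $\Sp(N)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Put $\omega=\omega(G)$ and $\widetilde G=\prod_SS^{t_S}$. By Lemma~\ref{lem:types}, the group $\widetilde G$ is a product of $m$ homomorphic images of $\prod_SK_S^{t_S}$. For $n\in\mathcal N$, there are $O(n)$ types with $K_S=\SO(n)$, and each has dimension $O(n^2)$. So $\SO(n)$ occurs in $\prod_SK_S^{t_S}$ at most $\exp(O((1+\omega)n^2))$ times. Likewise $\SU(2)$ occurs at most $\exp(O(1+\omega))$ times. Hence this product is a quotient of $G_{d'}$ for some $d'=O(1+\omega)$.

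By Proposition~\ref{prop:model} and parts (1) and (3) of Lemma~\ref{lem:rules}, the group $\widetilde G$ has a tuple of length $O(1+\omega)$ with spectral gap $\Omega(1)$. The same holds for its quotient $G/Z(G)$, and then for $G$ by Lemma~\ref{lem:rules}(4). To obtain any greater length $d$, repeat the entries as evenly as possible. This decreases the gap by at most a factor $2$.

(2) Let $(s_1,\dots,s_d)$ have spectral gap at least $\epsilon$. A nontrivial linear character $\chi$ of $G$ has infinite order, since $G$ is connected. By Dirichlet's theorem, some nonzero power of $\chi$ would be as close to $1$ as we like on all the $s_l$. So $G$ is semisimple.

Fix a type $S$, and let $\Ad_i$ be the adjoint representation of the $i$th factor of this type, viewed as a representation of $G$ on the Lie algebra of $S$. For $i\neq j$, the action $Y\mapsto\Ad_i(s)Y\Ad_j(s)^{-1}$ on matrices has no invariant vectors. Testing the gap on the identity matrix shows that
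\[
 \max_l\|\Ad_i(s_l)-\Ad_j(s_l)\|\geq\sqrt{2\epsilon}
\]
in the operator norm. Every element of $\Ad(S)$ is $\exp(\operatorname{ad}Y)$ with $\|\operatorname{ad}Y\|\leq2\pi$, as one sees by conjugating it into the fundamental alcove. The exponential is $1$-Lipschitz on skew-symmetric matrices. So $\Ad(S)$ is covered by $(O(1)/\sqrt\epsilon)^{\dim S}$ sets of diameter less than $\sqrt{2\epsilon}$. The pigeonhole principle gives $\log t_S=O(d\dim S\log(2/\epsilon))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $d\geq4C_0$, put $c=1/(4C_0)$, and take
\[
 G=\prod_{k\geq2}\SU(k)^{\lceil\exp(cdk^2)\rceil}.
\]
Then $\omega(G)\leq2cd+1$, so $G\in\mathcal K_{d,\epsilon_0}$ by Theorem~\ref{thm:main}(1). The standard representations of the factors have pairwise distinct kernels, so they are inequivalent. The matching upper bound is \eqref{eq:hrv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
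Necessity is \eqref{eq:hrv}. Conversely, a simply connected compact simple Lie group $S$ has a nontrivial irreducible representation of degree $k_S=O(\sqrt{\dim S})$. Since $t_S\leq\Rep_{k_S}(G)$, the bound on representation growth gives $\omega(G)<\infty$, and Theorem~\ref{thm:main}(1) applies.
\end{proof}

\end{document}
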